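\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newcommand{\R}{{\mathord{\mathbb R}}}
\newcommand{\C}{{\mathord{\mathbb C}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\hh}{\mathfrak{h}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ran}{Ran}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\title{A Kato-Rellich proof of self-adjointness for\\
Pauli-Fierz type Hamiltonians at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hasler and Herbst showed that a Hamiltonian of Pauli-Fierz type has
the same domain and the same cores as the free Hamiltonian, however
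large the coupling. We derive their theorem, under its original
hypotheses, from one application of the Kato-Rellich theorem. Once
the field energy in the free Hamiltonian is multiplied by a large
constant, the interacting Hamiltonian differs from it by an operator
of relative bound less than one.
\end{abstract}

\section{Introduction}

Non-relativistic charges in a quantized radiation field are described
by Hamiltonians with principal part $(p+A)^2+H_f$, where $A$ is the
vector potential and $H_f$ is the field energy. The study of their
dynamics and spectra starts from the fact that they are self-adjoint
on the domain of $p^2+H_f$. At weak coupling this follows from the
Kato-Rellich theorem, see \cite{bfs}. For arbitrary coupling it was
proved by Hiroshima \cite{hir1,hir2} with functional integrals.
Hasler and Herbst \cite{hh} then gave an operator theoretic proof,
which also covers fields whose components do not commute.

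We show that the Kato-Rellich theorem suffices at every coupling, in
the full generality of \cite{hh} (see Theorem \ref{thm:main}). The
operator theoretic proofs known to us have two parts. One part bounds
$p^2+H_f$ by the interacting operator, and so shows that the latter is
closed on the free domain. The other part rules out deficiency
subspaces. It uses a regularization by resolvents of $H_f$ in
\cite{hh}, Nelson's commutator theorem in \cite{mat,kus}, and, for
fiber Hamiltonians, a continuation in the coupling constant in
\cite{hs}. Essential self-adjointness also follows from a criterion of
Falconi \cite{fal}. Matte \cite{mat} admits singular potentials,
general position spaces and somewhat rougher coupling functions; we
do not pursue these extensions.

The shortest earlier proof we know is that of Ku{\ss}maul \cite{kus},
for the standard model in Coulomb gauge. Its first part follows
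\cite{hh} and needs a bound on $A^2$, a commutator and a double
commutator. Its second part follows \cite{kms}: the operator
$(p+A)^2+\lambda H_f+1$ is self-adjoint for large $\lambda$ by the
Kato-Rellich theorem, and it then serves as the comparison operator in
Nelson's theorem. The idea of placing a large constant in front of
$H_f$ is K\"onenberg's, see \cite{kms} and \cite[Appendix B]{gmm}, and
we use it too. Our observation is that the surplus field energy can be
subtracted again \emph{within the same perturbation}, with a relative
bound that stays below one. A single inequality thus replaces both
parts. Nelson's theorem, the separate proof of closedness, the double
commutator and the bound on $A^2$ are no longer needed. The commutator
identity behind our inequality already occurs in the proof of
\cite[Lemma 12]{hh}, and lower bounds on cross terms are a classical
tool for operator sums, see for example \cite{oka}.

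Section 2 sets up the model and states the theorem, and Section 3
recovers the known consequence for non-relativistic QED. In Section 4
we prove the inequality (Lemma \ref{lem:key}) and deduce the theorem.
We use one standard bound and two standard commutation relations for
field operators. Their proofs are included in the Appendix.

\section{Model and Statement of Result}

Sums and products of operators carry their natural domains, and inner
products are antilinear in the first argument. Let
$\hh=L^2(\R^d;\C^r)$, and let $\omega:\R^d\to[0,\infty)$ be measurable
and a.e.\ positive. We write $\hh_\omega$ for the space of $h\in\hh$
with
$$
\|h\|_\omega^2:=\|h\|^2+\|h/\sqrt{\omega}\|^2<\infty ,
$$
and $\|\cdot\|_{\omega,\infty}$ for the norm of
$L^\infty(\R^n;\hh_\omega)$.

Let $\FF=\bigoplus_{m\geq0}\FF_m$ be the Fock space, where $\FF_0=\C$,
$\FF_m=S_m(\otimes^m\hh)$, and $S_m$ is the symmetrizing projection.
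On $\FF_m$ the number operator $N$ is multiplication by $m$, and the
field energy $H_f$ is multiplication by
$\omega(k_1)+\dots+\omega(k_m)$. For $h\in\hh$ the creation operator
acts on $\xi\in\FF_m$ by $a^*(h)\xi=(m+1)^{1/2}S_{m+1}(h\otimes\xi)$.
Its adjoint is the annihilation operator $a(h)$.

We work in $\HH=L^2(\R^n;\FF)$. We put $\HH_m=L^2(\R^n;\FF_m)$ and
let $\HH_{\rm fin}$ be the linear span of these subspaces. The
operators
$$
p_j:=-i\partial_j , \qquad p^2:=\sum_{j=1}^n p_j^2 , \qquad K:=H_f+1
$$
are self-adjoint in $\HH$. For $F\in L^\infty(\R^n;\hh)$, the
operators $a^*(F)$ and $a(F)$ are defined on $\HH_{\rm fin}$ by
applying $a^*(F(x))$ and $a(F(x))$ at each point $x$. The field
operator $\Phi(F)$ is the closure of the symmetric operator
$2^{-1/2}(a(F)+a^*(F))$. It obeys the following familiar bound, which
is proved in the Appendix.

\begin{lemma}\label{lem:bound}
If $F\in L^\infty(\R^n;\hh_\omega)$ and $\psi\in D(K^{1/2})$, then
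$\psi\in D(\Phi(F))$ and
$$
\|\Phi(F)\psi\|\leq 2^{1/2}\|F\|_{\omega,\infty}\|K^{1/2}\psi\| .
$$
\end{lemma}

Given $G_1,\dots,G_n\in L^\infty(\R^n;\hh_\omega)$, we set
$$
A_j:=\Phi(G_j) , \qquad P_j:=p_j+A_j , \qquad
P^2:=\sum_{j=1}^n P_j^2 ,
$$
and on $Q:=D(K^{1/2})\cap\bigcap_j D(p_j)$ we consider the nonnegative
form
$$
q(\psi,\eta):=\sum_{j=1}^n(P_j\psi,P_j\eta)
+(H_f^{1/2}\psi,H_f^{1/2}\eta) .
$$
By Lemma \ref{lem:bound}, $\|P_j\psi\|$ and $\|p_j\psi\|$ differ by at
most a constant times $\|K^{1/2}\psi\|$. The form norm is therefore
equivalent to the one for $A=0$, and $q$ is closed.

\begin{definition}
The Hamiltonian $T_A$ is the self-adjoint operator representing $q$.
\end{definition}

Each $P_j$ is symmetric and $Q\subset D(P_j)$. Hence
$q(\psi,\eta)=((P^2+H_f)\psi,\eta)$ for $\psi\in D(P^2+H_f)$ and
$\eta\in Q$, which means that
\begin{equation}\label{eq:ext}
P^2+H_f\subset T_A .
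\end{equation}

\begin{definition}\label{def:weak}
We call $F\in L^\infty(\R^n;\hh)$ weakly $\partial_j$-differentiable,
with derivative $\partial_jF\in L^\infty(\R^n;\hh)$, if
$\partial_j(v,F(\cdot))=(v,\partial_jF(\cdot))$ in the sense of
distributions for every $v\in\hh$.
\end{definition}

The hypothesis and the theorem below are those of
\cite[Theorem 6]{hh}.

\vspace{0.4cm}

\noindent{\bf Hypothesis ($\boldsymbol{G}$).} Each $G_j$ is weakly
$\partial_j$-differentiable. The functions $G_j$ and $\omega G_j$, for
$j=1,\dots,n$, and $\dv G:=\sum_l\partial_lG_l$ belong to
$L^\infty(\R^n;\hh_\omega)$.

\begin{theorem}\label{thm:main}
Under Hypothesis $(G)$ we have $D(T_A)=D(p^2+H_f)$, and every operator
core for $p^2+H_f$ is an operator core for $T_A$.
\end{theorem}

In applications one wants to read the Hamiltonian literally as a sum
of squares. The following supplement allows this. It is the special
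case of \cite[Theorem 7]{hh} needed in Section 3, and it plays no role
in the proof of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:sum}
If Hypothesis $(G)$ holds and
$\partial_jG_j\in L^\infty(\R^n;\hh_\omega)$ for each $j$, then
$T_A=P^2+H_f$.
\end{proposition}

\section{Applications}

Consider $M$ particles of spin $\frac12$ with positions $x_l\in\R^3$,
masses $m_l>0$ and charges $e_l\in\R$. We take $n=3M$,
$\hh=L^2(\R^3;\C^2)$ and $\omega(k)=(\mu^2+k^2)^{1/2}$ with
$\mu\geq0$. The state space is $\HH\otimes(\otimes^M\C^2)$, and
$\boldsymbol{\sigma}_l$ is the vector of Pauli matrices of particle
$l$. Choose measurable orthonormal polarization vectors
$\varepsilon_1(k),\varepsilon_2(k)\in\C^3$ orthogonal to $k$, and a
function $\rho$ with $\rho/\omega,\sqrt{\omega}\rho\in L^2(\R^3)$. Put
$$
[g_l(x)](k,\lambda)
=\frac{\rho(k)}{\sqrt{\omega(k)}}\,e^{-ik\cdot x_l}
\varepsilon_\lambda(k) , \qquad
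\mathbf{A}_l=\Phi(g_l) , \qquad \mathbf{B}_l=\Phi(-ik\wedge g_l) ,
$$
where $\Phi$ is applied to each of the three components. Let $V_c$ be
a real potential on $\R^{3M}$ which is infinitesimally $p^2$-bounded,
such as a finite sum of Coulomb potentials.

\begin{corollary}[\cite{hir2,hh}]
On $D(p^2+H_f)$ the expression
$$
\sum_l\frac{1}{2m_l}(-i\nabla_l-e_l\mathbf{A}_l)^2+H_f
+\sum_l\frac{e_l}{2m_l}\boldsymbol{\sigma}_l\cdot\mathbf{B}_l+V_c
$$
defines a self-adjoint operator which is bounded below. Every core for
$p^2+H_f$ is a core for it.
\end{corollary}

\begin{proof}
The change of variables $x_l\mapsto(2m_l)^{1/2}x_l$ preserves the
graph norm of $p^2+H_f$ up to equivalence, and it brings the first two
terms into the form $P^2+H_f$. We have $|k|\leq\omega$, and
$\omega^s\rho\in L^2(\R^3)$ for $-1\leq s\leq\frac12$. So Theorem
\ref{thm:main} and Proposition \ref{prop:sum} apply. The spin term, by
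Lemma \ref{lem:bound}, and $V_c$ are infinitesimally bounded relative
to $p^2+H_f$. The same then holds relative to $T_A$, a closed operator
with the same domain. The Kato-Rellich theorem, recalled below,
completes the proof.
\end{proof}

\section{Proofs}

We use the Kato-Rellich theorem in the following form
\cite[Theorem X.12]{rs}. Let $L$ be self-adjoint and let $V$ be
symmetric on $D(L)$, with
$\|V\psi\|\leq\theta\|L\psi\|+C\|\psi\|$ for some $\theta<1$ and
$C\geq0$. Then $L+V$ is self-adjoint on $D(L)$, it is essentially
self-adjoint on every core for $L$, and it is bounded below if $L$ is.

The two commutation relations we need are collected in the next lemma,
whose proof is in the Appendix.

\begin{lemma}\label{lem:comm}
Let $F\in L^\infty(\R^n;\hh)$.
\begin{itemize}
\item[(a)] If $\omega F\in L^\infty(\R^n;\hh)$, then $\Phi(F)$ maps
$\HH_{\rm fin}\cap D(K)$ into itself, and
$[K,\Phi(F)]=-i\Phi(i\omega F)$ on this space.
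\item[(b)] If $F$ is weakly $\partial_j$-differentiable, then
$\Phi(F)$ maps $\HH_{\rm fin}\cap D(p_j)$ into itself, and
$[p_j,\Phi(F)]=-i\Phi(\partial_jF)$ on this space.
\end{itemize}
\end{lemma}

For the rest of this section we assume Hypothesis $(G)$. We compute on
$$
\CC:=\bigcup_{m\geq1}\ran\chi_{[0,m]}(p^2+H_f+N) ,
$$
where $\chi_{[0,m]}$ is the indicator function of $[0,m]$. After a
Fourier transformation in $x$, the operators $p_j$, $K$ and $N$ all
act by multiplication. Hence $\CC$ lies in $\HH_{\rm fin}$, is
invariant under $p_j$ and $K$, and is a core for $p^2+sK$ for every
$s>0$. By Lemma \ref{lem:comm},
\begin{equation}\label{eq:dom}
P_j\,\CC\subset\HH_{\rm fin}\cap D(p_j)\cap D(K)
\subset D(P_j)\cap D(K) .
\end{equation}
We may thus define on $\CC$ the symmetric operator
$$
W:=P^2-p^2+b , \qquad\text{where}\quad
b:=\sum_j\|\omega G_j\|_{\omega,\infty}^2 .
$$

\begin{lemma}\label{lem:key}
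There is a $\kappa\geq1$ such that, for all $\psi\in\CC$,
$$
\|(W-\kappa K)\psi\|^2\leq\frac{\kappa}{\kappa+1}\,
\|(p^2+(\kappa+1)K)\psi\|^2 .
$$
\end{lemma}

\begin{proof}
We expand the square on the left, so we need a lower bound on the
cross term and an upper bound on $\|W\psi\|^2$. Write
$$
X:=\sum_j\|K^{1/2}P_j\psi\|^2 , \qquad
Y:=\sum_j\|K^{1/2}p_j\psi\|^2=(p^2\psi,K\psi) .
$$

\vspace{0.3cm}

\noindent\underline{Step 1:} $2\re(W\psi,K\psi)\geq X-2Y$.

\vspace{0.3cm}

\noindent
Let $\Pi_j:=\Phi(i\omega G_j)$. Lemma \ref{lem:comm} (a) gives
$P_jK\psi=KP_j\psi+i\Pi_j\psi$. Using \eqref{eq:dom}, the symmetry of
$P_j$, and $K\geq1$, we find
\begin{align*}
2\re(P_j^2\psi,K\psi)
&=2\|K^{1/2}P_j\psi\|^2+2\re(P_j\psi,i\Pi_j\psi)\\
&\geq\|K^{1/2}P_j\psi\|^2-\|\Pi_j\psi\|^2 .
\end{align*}
Now sum over $j$, and note that
$\sum_j\|\Pi_j\psi\|^2\leq2b(\psi,K\psi)$ by Lemma \ref{lem:bound}.

\vspace{0.3cm}

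\noindent\underline{Step 2:} For some $\kappa\geq1$ independent of
$\psi$,
$$
\|W\psi\|^2\leq\tfrac12\|p^2\psi\|^2+\kappa X+\kappa\|K\psi\|^2 .
$$

\noindent
Since $P_j^2-p_j^2=A_jP_j+p_jA_j$ on $\CC$, Lemma \ref{lem:comm} (b)
gives
$$
W\psi=\sum_j(A_jP_j\psi+A_jp_j\psi)-i\Phi(\dv G)\psi+b\psi .
$$
We apply Lemma \ref{lem:bound} to the vectors $P_j\psi$, $p_j\psi$ and
$\psi$, and obtain $\|W\psi\|^2\leq c\,(X+Y+\|K\psi\|^2)$ with a
constant $c\geq1$. As
$cY\leq\frac12\|p^2\psi\|^2+\frac12c^2\|K\psi\|^2$, we can take
$\kappa=c+\frac12c^2$.

\vspace{0.3cm}

When the two steps are combined, $X$ cancels:
\begin{align*}
\|(W-\kappa K)\psi\|^2
&=\|W\psi\|^2-2\kappa\re(W\psi,K\psi)+\kappa^2\|K\psi\|^2\\
&\leq\tfrac12\|p^2\psi\|^2+2\kappa Y+\kappa(\kappa+1)\|K\psi\|^2\\
&\leq\frac{\kappa}{\kappa+1}
\Big(\|p^2\psi\|^2+2(\kappa+1)Y+(\kappa+1)^2\|K\psi\|^2\Big) .
\end{align*}
The last bracket equals $\|(p^2+(\kappa+1)K)\psi\|^2$.
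\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L:=p^2+(\kappa+1)K$. As a multiplication operator, $L$ lies
between $p^2+K$ and $(\kappa+1)(p^2+K)$. It is therefore self-adjoint
with the same domain and the same cores as $p^2+H_f$. Since $\CC$ is a
core for $L$, Lemma \ref{lem:key} shows that $W-\kappa K$ extends by
continuity to a symmetric operator $V$ on $D(L)$ with relative bound
at most $(\kappa/(\kappa+1))^{1/2}<1$. By the Kato-Rellich theorem,
$L+V$ is self-adjoint on $D(L)$ and essentially self-adjoint on every
core for $L$, in particular on $\CC$. On $\CC$ we have, by
\eqref{eq:ext},
$$
L+V=P^2+K+b=T_A+1+b .
$$
Since $T_A$ is self-adjoint, it follows that $T_A+1+b=L+V$, with
equality of domains.
\end{proof}

\noindent{\bf Remark.} Relative to $L$, the operator $W$ has bound
$O(\kappa^{-1/2})$ and $\kappa K$ has bound $\kappa/(\kappa+1)$. Adding
these two estimates does not give a number below one, so the triangle
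inequality is not enough. The gain comes from Step 1, which says that
$P^2+b$ and $K$ have a nonnegative cross term.

\begin{proof}[Proof of Proposition \ref{prop:sum}]
By \eqref{eq:ext} and Theorem \ref{thm:main}, it remains to show that
$P_j$ maps $D(L)$ into $D(P_j)$. On $\CC$, the operator $W$ is
$L$-bounded by Lemma \ref{lem:key}, and hence so is $K^{1/2}P_j$ by
Step 1. By Lemma \ref{lem:bound} the same holds for $P_j$ and for
$p_jP_j=p_j^2+A_jp_j-i\Phi(\partial_jG_j)$. As $\CC$ is a core for $L$
and $K^{1/2}$ and $p_j$ are closed, we conclude that
$P_jD(L)\subset D(K^{1/2})\cap D(p_j)\subset D(P_j)$.
\end{proof}

\section*{Appendix}

The arguments here are standard; compare the Appendix of \cite{hh}.

\begin{proof}[Proof of Lemma \ref{lem:bound}]
We let the variable $k$ include the index of $\C^r$. Take
$h\in\hh_\omega$ and $\xi\in\FF_m\cap D(K^{1/2})$. If $m=0$, then
$a(h)\xi=0$. Otherwise
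$a(h)\xi=m^{1/2}\int\overline{h(k)}\,\xi(k,\cdot)\,dk$, and the
Cauchy-Schwarz inequality and the symmetry of $\xi$ give
$$
\|a(h)\xi\|^2\leq\|h/\sqrt{\omega}\|^2\,
m\int\omega(k)\|\xi(k,\cdot)\|^2dk
=\|h/\sqrt{\omega}\|^2\|H_f^{1/2}\xi\|^2 .
$$
By the canonical commutation relation,
$\|a^*(h)\xi\|^2=\|a(h)\xi\|^2+\|h\|^2\|\xi\|^2$. Thus both
$\|a(h)\xi\|^2$ and $\|a^*(h)\xi\|^2$ are at most
$\|h\|_\omega^2\|K^{1/2}\xi\|^2$. We put $h=F(x)$, sum over $m$ and
integrate over $x$. This proves the bound on
$\HH_{\rm fin}\cap D(K^{1/2})$. That space is a core for $K^{1/2}$ and
$\Phi(F)$ is closed, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comm}]
Let $(S,F')=(K,i\omega F)$ in case (a) and $(S,F')=(p_j,\partial_jF)$
in case (b). The operator $S$ restricts to a self-adjoint operator in
each $\HH_m$, and $a^*(F)$ and $a^*(F')$ are bounded from $\HH_m$ to
$\HH_{m+1}$. We claim that for $\psi\in\HH_m\cap D(S)$,
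\begin{equation}\label{eq:create}
a^*(F)\psi\in D(S) , \qquad
Sa^*(F)\psi=a^*(F)S\psi-ia^*(F')\psi .
\end{equation}

In case (a), multiplication by $1+\omega(k_1)+\dots+\omega(k_{m+1})$
commutes with symmetrization and sends $F(x)\otimes\psi(x)$ to
$\omega F(x)\otimes\psi(x)+F(x)\otimes K\psi(x)$. This is
\eqref{eq:create}.

In case (b), first let $\psi(x)=f(x)\xi$ with $f\in C_0^\infty(\R^n)$
and $\xi\in\FF_m$. The map $J:h\mapsto a^*(h)\xi$ is linear and
bounded, and the component of $a^*(F)\psi$ along
$\zeta\in\FF_{m+1}$ is $f(x)(J^*\zeta,F(x))$. We differentiate it by
the product rule and Definition \ref{def:weak}, and let $\zeta$ run
through an orthonormal basis. This gives \eqref{eq:create} for such
$\psi$. These vectors span a core for $p_j$ in $\HH_m$, so the general
case follows by taking limits.

In both cases, \eqref{eq:create} shows that for
$\eta\in\HH_{m+1}\cap D(S)$ and all $\psi\in\HH_m\cap D(S)$,
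$$
(a(F)\eta,S\psi)=(\eta,Sa^*(F)\psi+ia^*(F')\psi)
=(a(F)S\eta-ia(F')\eta,\psi) .
$$
Since $S$ is self-adjoint, \eqref{eq:create} also holds with $a$ in
place of $a^*$. Adding the two relations proves the lemma.
\end{proof}

\end{document}
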